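\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,left=3cm,right=2cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{exa}{Example}
\newtheorem{alg}{Algorithm}
\newcommand{\gp}{\mathbb{P}}
\newcommand{\gq}{\mathbb{Q}}
\newcommand{\gc}{\mathbb{C}}
\newcommand{\qb}{\overline{\mathbb{Q}}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Algebraic Integrability of Piecewise Foliations of the Plane\\
and of Foliations of Singular Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the existence of a rational first integral can be decided, and
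the integral computed, for finitely many foliated surfaces glued by an
arbitrary algebraic relation, all defined over $\qb$. This covers piecewise
polynomial vector fields of the plane and foliations of reducible or non-normal
surfaces. The case of one smooth surface is a recent theorem of Huang, Liu and
Zhang. The new ingredient is a solution of the Poincar\'e problem for
correspondences on curves. If a correspondence generates a finite equivalence
relation, then the size of the classes is bounded by an explicit function of
its degree, the genus of the curve and the degree of the field of definition.
\end{abstract}

\section{Introduction}

Darboux, Poincar\'e and Painlev\'e asked how to tell, from the coefficients of
a polynomial differential equation in two variables, whether it has a rational
first integral. Poincar\'e \cite{poi} reduced the question to bounding the
degree of the integral. Lins Neto \cite{l-n} showed that no bound exists in
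terms of the degree of the foliation and the analytic types of its
singularities. Galindo and Monserrat \cite{g-m} gave a decision algorithm for
plane foliations under the hypothesis that the surface obtained by blowing up
the dicritical points has a polyhedral cone of curves. Later work treated
foliations with one dicritical divisor \cite{g-m2} and leaves of bounded genus
\cite{p-s}. Recently Huang, Liu and Zhang \cite{hlz} proved that the problem is
decidable for every foliation of a smooth projective surface over $\qb$.

These results concern one equation on one smooth surface. In several classical
situations, however, a solution may reach a curve and continue as a solution of
another equation. This happens at the switching curves of a piecewise
polynomial system in the plane \cite{fil}, possibly after a jump. It happens at
the double curves of a foliated surface that is reducible or not normal. It
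also happens for an implicit equation $F(x,y,y')=0$, whose $C^1$ solutions can
change branch where two branches are tangent. A first integral must then take
the same value on both sides, so it is not enough to integrate each piece.

The remaining condition contains a problem of independent interest: given
rational functions $f_1,f_2$ of one variable, decide whether
$a_1\circ f_1=a_2\circ f_2$ for some non-constant rational functions $a_1,a_2$.
For polynomials in characteristic zero the answer is classical (see
\cite{bwz}). In general, one has to decide whether a correspondence on a curve
generates a finite equivalence relation. Such correspondences are studied in
\cite{bel}, and the question also arises in the enumeration of lattice walks
\cite{bbm} and in the separation of variables \cite{buc}. To our knowledge, no
decision procedure was available.

The main result of this paper, Theorem \ref{main}, is that \emph{algebraic
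integrability is decidable for any finite family of foliated surfaces with any
algebraic gluing, and that a first integral can be computed when there is one}.
No hypothesis is made on the singularities, on the cones of curves or on the
gluing. We use \cite{hlz} to integrate the separate pieces, and we claim nothing
new for a single piece without gluing. Foliations of codimension two or more are
not treated.

The gluing is controlled by two theorems. Theorem \ref{structure} says that the
quotient by a finite equivalence relation factors as a map whose degree is
polynomially bounded, in terms of the genus and the degree of a generating
correspondence, followed by a quotient of an isogeny of elliptic curves or of
multiplicative groups. Theorem \ref{bound} deduces a bound for the degree of
the quotient which does not depend on the heights of the coefficients. It must
depend on the degree of their field, as Examples \ref{conics} and \ref{cubic}
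show. The bounds are explicit, but far too large for practical use.

The proof regards a general equivalence class as a vertex-transitive graph, in
which different ramification indices are separated by few edges. Several of its
ideas come from elsewhere. Neftin and Zieve \cite{n-z} used Castelnuovo's
inequality to show, under other hypotheses, that a covering has almost constant
ramification in each fiber. DeVos and Mohar \cite{d-m} described small cuts in
vertex-transitive graphs, and their theorem suggested Proposition \ref{dom}.
The averaging over geodesics in its proof follows \cite{b-s,c-s}. The passage to
Euclidean signatures parallels \cite[Section 3]{hlz}, and the count that ends
the proof of Theorem \ref{structure} goes back to Babai \cite{bab}. All these
steps are proved here in full.

Section \ref{UNO} contains the definitions and the two results we import. The
bounds are proved in Section \ref{DOS}. Section \ref{TRES} gives the algorithms
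and some examples.

\section{Preliminaries and notations}\label{UNO}

Varieties are complex and need not be connected. The input of an algorithm is
given by equations over $\qb\subset\gc$.

\begin{de}
A \emph{piecewise foliation} is a triple $(X,\cf,W)$, where $X$ is a smooth
projective surface, $\cf$ is an algebraic foliation with singularities on $X$,
and $W\subseteq X\times X$ is a Zariski closed set. The connected components of
$X$ are its \emph{pieces}. A \emph{rational first integral} is a rational map
$H:X\dashrightarrow\gp^1$ which is non-constant on each piece, is constant on
the leaves of $\cf$, and satisfies $H(x)=H(x')$ whenever $(x,x')\in W$ and $H$
is defined at $x$ and $x'$.
\end{de}

For a piecewise polynomial system, $X$ has one copy of $\gp^2$ for each zone,
and $W$ consists of the graphs of the identity, or of the jump maps, on the
switching curves. For a foliation of a reduced projective surface $\Sigma$, one
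takes a resolution $X\to\Sigma$, and $W$ is the union of the components of
$X\times_\Sigma X$ that are not mapped to points of $\Sigma$. The classical
problem is the case $X=\gp^2$, $W=\emptyset$.

We shall use the following two results.
\begin{itemize}
\item[(A)] \cite[Theorem 1.3]{hlz} Given a smooth connected projective surface
and a foliation on it, both over $\qb$, one can decide whether the foliation
has a rational first integral.
\item[(B)] \cite{mer,par} There is a computable non-decreasing function $t$
such that, for every elliptic curve $E$ over a number field $L$ with
$[L:\gq]\le n$, the torsion points of $E(L)$ have order at most $t(n)$.
\end{itemize}
We enlarge $t(n)$ so that it also bounds the order of every root of unity of
degree at most $n$ over $\gq$.

Let $S$ be a smooth projective curve. By a \emph{correspondence} on $S$ we mean
a reduced curve $C\subset S\times S$, possibly empty, which is symmetric, is
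finite over both factors and has no component inside the diagonal. Its
\emph{degree} is the largest cardinality of a fiber of a projection $C\to S$.
Write $R_j$ for the set of pairs $(x_0,x_i)$ such that $0\le i\le j$ and there
is a chain $x_0,\ldots,x_i$ with consecutive pairs in $C$. The equivalence
relation generated by $C$ is $R=\bigcup_jR_j$.

The projections $C\to S$ are finite and flat, and so are their iterated fiber
products. Hence each $R_j$ is a closed curve, without isolated points, which is
finite over both factors. It can be computed by elimination. We call $C$
\emph{finitary} if $R_j=R_{j+1}$ for some $j$, in which case $R=R_j$. An
\emph{invariant function} of $C$ is a finite morphism $\theta:S\to\gp^1$ with
$\theta(x)=\theta(x')$ for all $(x,x')\in C$.

\begin{lem}\label{quot}
A correspondence $C$ has an invariant function if and only if it is finitary.
In that case there is a finite surjective morphism $h:S\to B$ onto a smooth
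curve, unique up to isomorphism, whose fibers are the classes of $R$. The
invariant functions are the compositions of $h$ with the finite morphisms
$B\to\gp^1$.
\end{lem}

\begin{proof}
If $\theta$ is invariant, each $R_j$ is a union of components of the curve
$\theta(x)=\theta(x')$, so the sequence $R_j$ is eventually constant.
Conversely, suppose that $R=R_j$. Sending a general point to its class defines
a morphism from each component of $S$ to a symmetric power of $S$. Let $B$ be
the normalization of the union of the images. The curves $R$ and $S\times_BS$
agree over general points of $S$ and have no isolated points, so they coincide
as sets. A function that is constant on the general fibers of $h$ descends to
$B$, which gives the remaining assertions.
\end{proof}

We call $h$ the \emph{quotient} of $C$. The construction is effective, and $h$
is defined over any field over which $S$ and $C$ are defined. Say that $S$ is
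\emph{linked} by $C$ if any two of its components contain equivalent points.

\begin{lem}\label{conn}
Suppose that $S$ has at most $c$ components and is linked by a correspondence
$C$ of degree at most $\delta$. Let $S_0$ be a component of $S$. Then
$R\cap(S_0\times S_0)$ is generated by the correspondence $C_0$ formed by the
non-diagonal components of $R_{2c-1}\cap(S_0\times S_0)$. The degree of $C_0$
is at most $(1+\delta)^{2c-1}$. If its classes have at most $N$ points, then
those of $R$ have at most $(1+\delta)^{c-1}N$ points.
\end{lem}

\begin{proof}
Each projection maps each component of $C$ onto a component of $S$. So every
point of $S$ is within $c-1$ steps of $S_0$. Given a chain with both ends in
$S_0$, replace each inner point by a point of $S_0$ within $c-1$ steps of it.
Consecutive points of the new chain are within $2c-1$ steps. The bounds follow
because at most $(1+\delta)^j$ points lie within $j$ steps of a given one.
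\end{proof}

A \emph{signature} on a smooth connected projective curve $B$ of genus $g_B$ is
a family $(e_b)_{b\in B}$ in $\{1,2,\ldots,\infty\}$ with $e_b=1$ for all but
finitely many $b$. It is \emph{Euclidean} if
$$
\chi:=2-2g_B-\sum_{b\in B}\Big(1-\frac1{e_b}\Big)
$$
vanishes. This means that either $g_B=1$ and all $e_b=1$, or $g_B=0$ and the
values different from $1$ are
$$
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4)
\quad\hbox{or}\quad(2,3,6).
$$
Recall also that $\chi<0$ implies $\chi\le-1/42$.

Given a Euclidean signature, let $k\le6$ be the least common multiple of its
finite values. Up to a scalar there is a unique rational $k$-differential on
$B$ with divisor $-\sum_b k(1-1/e_b)\,b$. Its $k$th root defines a connected
cyclic cover $B'\to B$ of degree $k$, with ramification index $e_b$ over each
$b$ such that $e_b$ is finite. If all $e_b$ are finite, then $B'$ has genus
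one. Otherwise $B'$ is rational and has exactly two points over
$\{b\mid e_b=\infty\}$.

\begin{de}
A finite morphism $\psi:S_1\to B$ of smooth connected projective curves is
\emph{Euclidean} if $B$ has a Euclidean signature such that, whenever $e_b$ is
finite, all ramification indices of $\psi$ over $b$ divide $e_b$.
\end{de}

Power maps, Chebyshev polynomials, Latt\`es maps and isogenies are examples.

\section{Piecewise foliations with a rational first integral}\label{DOS}

Let $(X,\cf,W)$ be a piecewise foliation, and assume that $\cf$ has a rational
first integral on each piece separately. The first integrals on a piece,
together with the constants, form a function field in one variable. We thus
obtain a smooth projective curve $S$, with one component for each piece, and a
rational map $f:X\dashrightarrow S$ whose general fibers are the leaves. For
each component $W_i$ of $W$ on which $f\times f$ is somewhere defined, let
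$\Gamma_i\subseteq S\times S$ be the closure of its image. Let $C_W$ be the
correspondence formed by those $\Gamma_i$ that are non-diagonal curves finite
over both factors, together with their transposes.

\begin{pro}\label{red}
The piecewise foliation has a rational first integral if and only if every
$\Gamma_i$ is a point or a curve finite over both factors, and $C_W$ is
finitary. In that case, let $h:S\to B$ be the quotient of $C_W$. The rational
first integrals are then the maps $a\circ h\circ f$, where $a:B\to\gp^1$ is
finite and $a(h(x))=a(h(x'))$ whenever some $\Gamma_i$ is the point $(x,x')$.
\end{pro}

\begin{proof}
A rational map that is constant on the leaves and non-constant on each piece
has the form $\theta\circ f$, with $\theta:S\to\gp^1$ finite. Since $X$ is
normal, it is defined exactly where $f$ is defined. So it is a first integral
of the triple if and only if $\theta(x)=\theta(x')$ on every $\Gamma_i$. If
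some $\Gamma_i$ contains a curve contracted by a projection, this forces
$\theta$ to be constant on a component of $S$, which is impossible. Otherwise
Lemma \ref{quot} applies. The conditions on $a$ can always be met, by requiring
$a$ to vanish at the finitely many points involved.
\end{proof}

It remains to bound the degree of the quotient of a finitary correspondence.
Until the end of the proof of Theorem \ref{bound}, $S$ is a connected curve of
genus $g$ and $C$ is a finitary correspondence of degree $\delta\ge1$ on $S$.
Its quotient $h:S\to B$ has degree $N$. Set
$$
\kappa:=6\delta(\delta+g),\qquad m:=10^{16}\kappa^3,\qquad
M:=\kappa m^4=10^{64}\kappa^{13}.
$$

Let $V$ be an unramified fiber of $h$, and let $G$ be the monodromy group of
$h$, which acts transitively on $V$. The components of $S\times_BS$ correspond
to the orbits of $G$ on $V\times V$. Let $\cg$ be the graph on $V$ in which $v$
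and $w$ are adjacent when $(v,w)\in C$. It is connected, it has valency
$\delta$, and $G$ acts on it by automorphisms. Denote by $s_r$ the number of
vertices at distance $r$ from a given vertex. For $r\ge1$, the pairs at
distance $r$ form a $G$-invariant set, so they define a correspondence
$C_r\subset S\times_BS$ of degree $s_r$.

For $b\in B$, choose a local monodromy $\sigma_b\in G$. Its cycles correspond
to the points of $h^{-1}(b)$, and their lengths are the ramification indices.
Write $A_{b,j}\subseteq V$ for the union of its cycles of length $j$.

\begin{lem}\label{cut}
For all $b$, $j$ and $r\ge1$, there are at most $6js_r(s_r+g)$ pairs $(v,w)$ at
distance $r$ with $v\in A_{b,j}$ and $w\notin A_{b,j}$. Moreover, there are at
most $\kappa$ points $b$ such that $\sigma_b$ has cycles of different lengths.
\end{lem}

\begin{proof}
Put $s=s_r$. Let $T$ be the normalization of $C_r$, and let $p,q:T\to S$ be the
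projections, with ramification indices $e_p,e_q$. The Castelnuovo--Severi
inequality \cite[Exercise V.1.9]{har} gives $C_r^2\le2s^2$. By adjunction,
$\deg K_T\le2s^2+2s(2g-2)$. Hence
$$
\sum_{z\in T}(e_p(z)-1)=\deg K_T-s(2g-2)\le2s(s+g),
$$
and the same holds for $q$. If $e_p(z)\ne e_q(z)$, then
$e_p(z)\le2(e_p(z)-1)+(e_q(z)-1)$. Therefore
\begin{equation}\label{ram}
\sum_{e_p(z)\ne e_q(z)}e_p(z)\le6s(s+g).
\end{equation}

The cycles of $\sigma_b$ on the pairs at distance $r$ correspond to the points
$z\in T$ over $b$. The cycle of $z$ has length
$e_p(z)e_h(p(z))=e_q(z)e_h(q(z))$. The pairs to be counted fill the cycles with
$e_h(p(z))=j\ne e_h(q(z))$. Such a cycle has length $je_p(z)$ and satisfies
$e_p(z)\ne e_q(z)$, so (\ref{ram}) gives the first assertion.

If $\sigma_b$ has cycles of different lengths, then two adjacent vertices lie
in cycles of different lengths, because $\cg$ is connected. So $b$ contributes
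to (\ref{ram}) for $r=1$. This gives the second assertion.
\end{proof}

The next proposition is the key step. A small cut between two large sets forces
most spheres of $\cg$, up to a large radius, to be small. Lemma \ref{cut} then
applies to all these spheres at once.

\begin{pro}\label{dom}
For every $b\in B$ and every $j\le100$, either $A_{b,j}$ or its complement has
at most $m$ elements.
\end{pro}

\begin{proof}
Put $A=A_{b,j}$ and $a=\min(|A|,|V\setminus A|)$. Put also $u=100\kappa$ and
$\beta=4\cdot10^6u^2$. Since $20\beta\le m$, we may assume $a\ge20\beta$. In
particular $a>4u$. Let $\rho=\lfloor a/4u\rfloor\ge1$, so that $a<8u\rho$. Let
$n=s_0+\cdots+s_\rho$ be the size of a ball of radius $\rho$.

We first show that $n<2a$. Give weight one to each ordered pair at distance at
most $\rho$, and share this weight equally among the geodesics joining the
pair. The total weight is $Nn$, and each geodesic has at most $\rho+1$
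vertices. By transitivity, the geodesics through a given vertex have total
weight at most $(\rho+1)n$. By Lemma \ref{cut}, at most $u$ vertices of $A$
have a neighbor outside $A$.

Suppose that $n\ge2a$. Then at least $a(n-a)\ge an/2$ of our pairs go from the
smaller of the sets $A$, $V\setminus A$ to the other one. Every geodesic
joining such a pair contains one of those vertices. So
$a\le2u(\rho+1)\le a/2+2u$, which contradicts $a>4u$.

Thus $n<2a\le N$. It follows that each vertex is the origin of a geodesic of
length $\rho$, and that $s_1+\cdots+s_\rho<16u\rho$. Call
$r\in\{1,\ldots,\rho\}$ \emph{thin} if $s_r\le80u$. Fewer than $\rho/5$ values
of $r$ are not thin.

Call $(v,w)\in A\times(V\setminus A)$ a \emph{crossing pair} if $\dist(v,w)$ is
thin. By Lemma \ref{cut}, each thin distance gives at most
$600\cdot80u(80u+g)\le\beta$ crossing pairs, so there are at most $\beta\rho$
in all. Call a vertex \emph{mixed} if it belongs to more than $\rho/10$
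crossing pairs. There are fewer than $20\beta$ mixed vertices.

Both $A$ and its complement therefore contain vertices that are not mixed.
Along a geodesic joining two such vertices, one in each set, we find $v\in A$
and $w\notin A$ which are not mixed and have only mixed vertices between them.
Hence $\dist(v,w)\le20\beta$.

Let $v=x_0,x_1,\ldots,x_\rho$ be a geodesic. Since $v$ is not mixed, at least
$$
\rho-\frac\rho5-\frac\rho{10}=\frac{7\rho}{10}
$$
of the vertices $x_1,\ldots,x_\rho$ lie in $A$. On the other hand,
$\dist(w,x_i)$ is at most $20\beta$ for $i=0$, is at least $\rho-20\beta$ for
$i=\rho$, and changes by at most one at each step. So it takes every integer
value in $(20\beta,\rho-20\beta]$ at some index $i\ge1$. Since $w$ is not
mixed, at least $7\rho/10-40\beta$ of the vertices $x_1,\ldots,x_\rho$ lie
outside $A$.

Adding the two counts gives $14\rho/10-40\beta\le\rho$, that is,
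$\rho\le100\beta$. We conclude that
$a<800u\beta=3.2\cdot10^{15}\kappa^3<m$.
\end{proof}

When $N>M$, we define a signature on $B$ as follows. If $|A_{b,j}|\ge N-m$ for
some $j\le100$, then this $j$ is unique and we put $e_b=j$. Otherwise we put
$e_b=\infty$.

\begin{lem}\label{euclid}
If $N>M$, this signature is Euclidean.
\end{lem}

\begin{proof}
We only use that $N>10^4\kappa m$. Let
$\lambda_b=|h^{-1}(b)|/N=\sum_j|A_{b,j}|/(jN)$. The Riemann--Hurwitz formula
reads
\begin{equation}\label{rh}
2-2g_B-\sum_b(1-\lambda_b)=\frac{2-2g}{N}.
\end{equation}
If $e_b$ is finite, then $|\lambda_b-1/e_b|\le m/N$. By Lemma \ref{cut}, this
difference vanishes for all but at most $\kappa$ such points $b$. If
$e_b=\infty$, Proposition \ref{dom} gives $|A_{b,j}|\le m$ for all $j\le100$,
so $0<\lambda_b\le1/101+100m/N$. By (\ref{rh}), there are at most two points of
this second kind. Formula (\ref{rh}) also gives
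$\chi=(2-2g)/N-\sum_b(\lambda_b-1/e_b)$. Since
$2g+\kappa m+200m\le36\kappa m$, we obtain
$$
-\frac1{42}<-\frac2{101}-\frac{2g+\kappa m+200m}{N}\le\chi\le
\frac{2+\kappa m}{N}<\frac1{100}.
$$
So $\chi$ is not negative.

If $\chi>0$, then $g_B=0$ and there are three possibilities. With at most two
values different from $1$, we have $\chi=1/e+1/e'$. For $(2,2,e)$ we have
$\chi=1/e$. For $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$ we have $\chi\ge1/30$. All
finite values are at most $100$, so $\chi\ge1/100$ in each case, a
contradiction. Hence $\chi=0$.
\end{proof}

\begin{teo}\label{structure}
Let $C$ be a finitary correspondence of degree $\delta\ge1$ on a connected
complex curve $S$ of genus $g$, and let $M=10^{64}(6\delta(\delta+g))^{13}$.
Then either its quotient $h$ has degree at most $M$, or
$h=\psi\circ\varphi$, where $\deg\varphi\le M$ and $\psi$ is Euclidean.
\end{teo}

\begin{proof}
Assume $N>M$ and consider the signature of Lemma \ref{euclid}. For $e_b$
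finite, the permutation $\tau_b:=\sigma_b^{e_b}$ moves at most $m$ vertices.
Let $G_0$ be the normal subgroup of $G$ generated by these elements, and let
$\co$ be the partition of $V$ into $G_0$-orbits. This partition is
$G$-invariant, so it defines a factorization
$$
S\stackrel{\varphi}{\longrightarrow}S_1\stackrel{\psi}{\longrightarrow}B.
$$
By construction, $S_1$ is the largest intermediate curve whose ramification
indices over $b$ divide $e_b$ whenever $e_b$ is finite. In particular $\psi$ is
Euclidean. We must show that the parts of $\co$ have at most $M$ elements, and
we may assume that they have more than one.

Let $\cp$ be a $G$-invariant partition which is strictly finer than $\co$ and
is as coarse as possible with this property. Then $G_0$ acts non-trivially on
$\cp$, so some $\tau=\tau_b$ moves a part of $\cp$. It follows that the parts
of $\cp$ have at most $m$ elements. Moreover, $\tau$ moves at most $m$ parts
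and fixes at least one.

The quotient of $\cg$ by $\cp$ is a connected graph of valency at most
$m\delta$. So some part $P$ moved by $\tau$ is adjacent to a fixed part. Then
$P$ and $\tau P$ are at distance at most two in the quotient graph.

Let $\ch$ be the graph on $\cp$ whose edges are the $G$-translates of
$\{P,\tau P\}$. Its valency is at most $(m\delta)^2$. Its connected components
define a $G$-invariant partition of $V$ which is strictly coarser than $\cp$
and refines $\co$. By the choice of $\cp$, this partition is $\co$.

Fix a vertex $Q$ of $\ch$. For each neighbor $Q'$ of $Q$, some conjugate of
$\tau^{\pm1}$ sends $Q$ to $Q'$. The vertices fixed by this automorphism are
equidistant from $Q$ and $Q'$ in $\ch$. So at most $m$ vertices are closer to
$Q'$ than to $Q$. But every vertex of the component of $Q$, other than $Q$, is
closer to some neighbor of $Q$ than to $Q$. The component therefore has at most
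$1+m(m\delta)^2$ vertices, and
$$
\deg\varphi\le m(1+m^3\delta^2)\le\kappa m^4=M.\qedhere
$$
\end{proof}

The degree of the Euclidean factor is a matter of arithmetic.

\begin{teo}\label{bound}
In the situation of Theorem \ref{structure}, suppose that $S$ and $C$ are
defined over a number field $K$ of degree $D$. Put
$\Delta=(1+M\delta)^{11}$. Then
$$
\deg h\le\Phi_1(g,\delta,D):=6M\,t(12\Delta D)^{\Delta}.
$$
\end{teo}

\begin{proof}
We may assume $N>M$. The quotient $h$ is defined over $K$. The signature is
determined by the ramification indices of $h$, so it is invariant under
$\mathrm{Gal}(\qb/K)$. The characterization of $S_1$ in the previous proof
shows that $S_1$, $\varphi$ and $\psi$ are defined over $K$. The
$k$-differential of Section \ref{UNO} can be chosen over $K$, so the cover
$B'\to B$ is defined over $K$ too.

Let $Y$ be the normalization of $S_1\times_BB'$. It has degree $k\le6$ over
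$S_1$, and hence at most six components. A general fiber of $Y\to B'$ is
identified with a fiber of $\psi$. The image of $C$ in $S_1\times S_1$ makes
this fiber a connected graph of valency at most $M\delta$. These graphs define
a correspondence on $Y$, over $K$ and of degree at most $M\delta$, whose
quotient is $Y\to B'$.

Choose a component $Y_0$ of $Y$ whose degree $n$ over $B'$ is at least
$(\deg\psi)/6$. It is defined over an extension $K_1$ of $K$ of degree at most
six. By Lemma \ref{conn}, the map $Y_0\to B'$ is the quotient of a
correspondence $C_0$ on $Y_0$, defined over $K_1$ and of degree at most
$\Delta$.

Let $b$ be a point with $e_b$ finite. Over $b$, the ramification indices of
$\psi$ divide that of $B'\to B$, so $Y_0\to B'$ is unramified there. Thus
$Y_0\to B'$ is either an unramified cover of a curve of genus one, or a cover
of $\gp^1$ branched over at most two points. In both cases it is Galois, with
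an abelian group $\Lambda$ of order $n$. In the first case $\Lambda$ consists
of translations. In the second it consists of rotations about the two points of
$Y_0$ lying over $\{b\mid e_b=\infty\}$.

Consequently $C_0$ is the union of the graphs of at most $\Delta$ elements of
$\Lambda$. These elements generate $\Lambda$ and are permuted by
$\mathrm{Gal}(\qb/K_1)$, so each is defined over an extension of $K_1$ of
degree at most $\Delta$. In the first case, each is a torsion point of the
Jacobian of $Y_0$ over a field of degree at most $6\Delta D$. In the second,
its multiplier at one of the two distinguished points is a root of unity of the
same order, and of degree at most $12\Delta D$. By (B), each generator has
order at most $t(12\Delta D)$. Hence $n\le t(12\Delta D)^\Delta$, and
$N\le6Mn$ gives the result.
\end{proof}

The function $\Phi_1$ is computable and non-decreasing in each variable. Put
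$$
\Phi(c,g,\delta,D):=(1+\delta)^{c-1}\,\Phi_1\big(g,(1+\delta)^{2c-1},D\big).
$$

\begin{cor}\label{test}
Let $S$ have at most $c$ components, each of genus at most $g$, and let $C$ be
a correspondence of degree at most $\delta$ on $S$. Suppose that $C$ and the
components of $S$ are defined over a number field of degree $D$, and put
$\Phi=\Phi(c,g,\delta,D)$. Then $C$ is finitary if and only if
$R_\Phi=R_{\Phi+1}$. In that case all its classes have at most $\Phi$ points.
\end{cor}

\begin{proof}
Suppose that $C$ is finitary. Split $S$ into maximal linked unions of
components, and apply Lemma \ref{conn} to each of them. The resulting
correspondence $C_0$ is finitary, because an invariant function of $C$
restricts to one of $C_0$. If $C_0$ is empty, its classes are points. Otherwise
Theorem \ref{bound} applies. So the classes of $R$ have at most $\Phi$ points,
and $R=R_\Phi$. The converse holds by definition.
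\end{proof}

For systems in the plane this gives a bound of the kind Poincar\'e asked for,
relative to the pieces.

\begin{cor}\label{plane}
Consider a piecewise foliation with $c$ pieces, each equal to $\gp^2$, such
that $W$ has dimension at most one and total degree at most $w\ge1$ in the
Segre embeddings. Suppose that $W$ and the foliations of the pieces are defined
over a number field of degree $D$, and that each piece has a rational first
integral of degree at most $d$. If the piecewise foliation has a rational first
integral, then it has one of degree at most $2wd\,\Phi(c,0,dw,D)$ on each
piece.
\end{cor}

\begin{proof}
The components of $S$ are rational and are defined over the given field, and
$C_W$ has degree at most $dw$. By Corollary \ref{test}, the fibers of $h$ have
at most $\Phi(c,0,dw,D)$ points. At most $w$ of the $\Gamma_i$ are points, and
the components of $B$ are rational. So the function $a$ of Proposition
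\ref{red} can be chosen of degree at most $2w$ on each component.
\end{proof}

\section{Computation of rational first integrals. Algorithms and
examples}\label{TRES}

The first algorithm treats correspondences. Corollary \ref{test} and Lemma
\ref{quot} show that it is correct.

\begin{alg}\label{alg1}
\mbox{}

\noindent{\it Input:} A smooth projective curve $S$ and a correspondence $C$ on
it.

\noindent{\it Output:} The quotient of $C$, or ``0'' if $C$ is not finitary.
\begin{itemize}
\item[1.] Find a number field over which $C$ and the components of $S$ are
defined. Compute the integer $\Phi$ of Corollary \ref{test}.
\item[2.] Compute $R_0,R_1,\ldots,R_{\Phi+1}$ in turn. If two consecutive ones
coincide, construct $h$ as in Lemma \ref{quot} and return it.
\item[3.] Otherwise, return ``0''.
\end{itemize}
\end{alg}

The second algorithm treats piecewise foliations.

\begin{alg}\label{alg2}
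\mbox{}

\noindent{\it Input:} A piecewise foliation $(X,\cf,W)$.

\noindent{\it Output:} A rational first integral, or ``0'' if there is none.
\begin{itemize}
\item[1.] Apply (A) to each piece. If some piece has no rational first
integral, return ``0''.
\item[2.] Compute $f:X\dashrightarrow S$ and the sets $\Gamma_i$. If some
$\Gamma_i$ is neither a point nor a curve finite over both factors, return
``0''.
\item[3.] Apply Algorithm \ref{alg1} to $C_W$. If it returns ``0'', return
``0''. Otherwise let $h:S\to B$ be its output.
\item[4.] Choose a finite morphism $a:B\to\gp^1$ that vanishes at $h(x)$ and
$h(x')$ whenever some $\Gamma_i$ is the point $(x,x')$. Return
$a\circ h\circ f$.
\end{itemize}
\end{alg}

\begin{teo}\label{main}
For every piecewise foliation defined over $\qb$, Algorithm \ref{alg2}
terminates, decides whether a rational first integral exists, and computes one
if it does. In particular, this applies to piecewise polynomial vector fields of
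the plane with algebraic switching curves and jump maps, and to foliations of
arbitrary reduced projective surfaces.
\end{teo}

\begin{proof}
Correctness follows from Proposition \ref{red}. We check that $f$ can be
computed in Step 2. The existence of a first integral of given degree is a
constructible condition over $\qb$. So a piece that passes Step 1 has a first
integral over $\qb$, which is found by enumeration. Its Stein factorization
gives $f$ on that piece. The other operations are elimination, decomposition
into irreducible components, normalization and the computation of
Riemann--Roch spaces on curves. All of them are effective over $\qb$.
\end{proof}

The problem on rational functions stated in the Introduction is also settled.

\begin{cor}
Given non-constant rational functions $f_1,\ldots,f_r$ on a connected curve $S$
over $\qb$, one can decide whether $\qb(f_1)\cap\cdots\cap\qb(f_r)$ contains a
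non-constant function, and one can compute this field.
\end{cor}

\begin{proof}
We may take $S$ smooth and projective. The non-constant elements of the
intersection are the invariant functions of the correspondence formed by the
non-diagonal components of the curves $f_i(x)=f_i(x')$. Apply Algorithm
\ref{alg1}.
\end{proof}

The last two examples show that both kinds of Euclidean factor occur, and that
the degree of the field cannot be dropped from Corollary \ref{plane}.

\begin{exa}\label{conics}
Let $\zeta\ne0$. Glue two planes along the line $x=0$, and foliate them by the
pencils of conics
$$
f_1=\frac{x+y^2+1}{y},\qquad f_2=\frac{x+y^2+\zeta}{y}.
$$
On that line, $f_1$ and $f_2$ are the quotients by the involutions
$y\mapsto1/y$ and $y\mapsto\zeta/y$. So the piecewise foliation has a rational
first integral if and only if $\zeta$ is a root of unity. If $\zeta$ has order
$n$, the common invariants are generated by $y^n+y^{-n}$, and the least degree
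of a first integral is $2n$ on each piece.
\end{exa}

\begin{exa}\label{cubic}
Let $E\subset\gp^2$ be a smooth cubic, with a flex $O$ as origin, and let
$P\in E$. Glue two planes along $E$, and foliate them by the lines through $O$
and through $P$ respectively. Both foliations have degree zero. They induce on
$E$ the involutions $x\mapsto-x$ and $x\mapsto-P-x$. So a rational first
integral exists if and only if $P$ is a torsion point, and then its least
degree is the order of $P$. Thus Corollary \ref{plane}, already for two pencils
of lines, implies the uniform boundedness of torsion (B) that was used to prove
it.
\end{exa}

\end{document}
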